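# Classification of closed length-constrained $p$-elasticae in the 2-sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study closed critical curves of $\int(\kappa^p+\lambda)\,ds$ in $\mathbb S^2$ for $0<p<1$. We prove that the period map is strictly monotone if $p\le 2/3$ or $\lambda\le0$. This classifies the closed curves, and for $p=1/2$ it proves a conjecture of Musso and Pámpano. For $p\le2/3$ we also solve the problem with prescribed length: we find exactly which rotation numbers and lengths occur, and show that they determine the curve. The bounds $p\le 2/3$ and $\lambda\le0$ are both optimal.

## 1. Introduction

Fix $0<p<1$ and put $q=1-p$. A *$(p,\lambda)$-elastica* is a unit-speed curve $\gamma:\mathbb R\to\mathbb S^2$, with geodesic curvature $\kappa>0$, that is critical for $\int(\kappa^p+\lambda)\,ds$. By the multiplier rule, the closed ones, for all $\lambda\in\mathbb R$, are the closed critical curves of $\int\kappa^p\,ds$ at fixed length.

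Set
$$x=p\kappa^{p-1},\qquad z=q\kappa^p+\lambda .$$
The Euler–Lagrange equation (see [1, 6]) is
$$\ddot x+x=\kappa z. \tag{1}$$
Let $(\gamma,T,N)$ be the Frenet frame, so that $\dot T=-\gamma+\kappa N$ and $\dot N=-\kappa T$. Since $\dot z=-\kappa\dot x$, equation (1) says that the momentum $J=x\gamma+\dot xT+zN$ is constant. Put $\xi=|J|$.

We recall some standard facts, which are verified in Section 2. For each $\lambda$ there is one critical circle. Its curvature $\kappa_0=\kappa_0(\lambda)$ is the positive solution of
$$\lambda=p\kappa_0^{p-2}-q\kappa_0^{p}, \tag{2}$$
and we write $\xi_0(\lambda)$ for its value of $\xi$. Up to congruence, the non-circular elasticae are parametrized by
$$\mathcal U=\{(\xi,\lambda):\xi>\xi_0(\lambda)\}.$$
Their curvature has a least period $L(\xi,\lambda)$. Over one period the normal $N$ turns about $J$ through an angle $\Theta(\xi,\lambda)>0$, called the *period map*.

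The curve is closed exactly when $\Theta=2\pi k/n$ with $k,n$ coprime positive integers. We then say it has *type $(k,n)$*. It has $n$-fold rotational symmetry and length $nL$. Closed curves are always traversed once. Finally, put
$$\Theta_0(\lambda)=2\pi\sqrt{\frac{1+\kappa_0^2}{1+\kappa_0^2+1/q}}\;<\;2\pi .$$

### Previous results

**The constrained problem.** For $p=1/2$ and every $\lambda$, Musso and Pámpano [6, Theorems 1.2 and 3.3] proved that a closed curve of type $(k,n)$ exists whenever $\pi<2\pi k/n<\Theta_0(\lambda)$. On numerical evidence they conjectured that the period map is a monotone diffeomorphism onto this interval [6, Remark 3.4]. This would imply that their curves are unique, that there are no others, and that none is embedded.

**The free problem, $\lambda=0$.** Here $\Theta_0=\sqrt2\,\pi$. The case $p=1/2$ is treated in [1, 2], and Gruber, Pámpano and Toda [4] proved existence for all $p\in(0,1)$. Free $p$-elasticae are geodesics of a family of conformal metrics on a hemisphere studied by Otsuki. His monotonicity theorem for their period is recalled and applied to biconservative hypersurfaces by Montaldo, Oniciuc, Ratto and Siffert [5, Theorem 10.14]. We claim no novelty for $\lambda=0$.

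**A dual problem.** Yang and Qu [8] studied the constrained extremals of $\int\kappa^{1/3}ds$ that are polar to our case $p=2/3$ (see the final remark). They conclude that the embedded ones are circles. They observe monotonicity numerically and prove it in the unconstrained case.

### New results

**Theorem 1.** *Suppose that $p\le 2/3$ or $\lambda\le0$. Then $\partial_\xi\Theta<0$, and $\Theta(\cdot,\lambda)$ is a real-analytic diffeomorphism of $(\xi_0(\lambda),\infty)$ onto $(\pi,\Theta_0(\lambda))$. Hence a closed non-circular $(p,\lambda)$-elastica of type $(k,n)$ exists if and only if*
$$\frac12<\frac kn<\sqrt{\frac{1+\kappa_0^2}{1+\kappa_0^2+1/q}} .$$
*It is unique up to congruence, and it is not embedded.*

For $p=1/2$, the regularized jump function of [6] measures the same rotation clockwise, so $\widehat\Psi_\lambda=2\pi-\Theta$ when taken in $[0,2\pi)$. The characteristic number of [6] is $1-k/n$, and $\kappa_0=\eta_\lambda^2$. Thus the case $p=1/2$ of Theorem 1 is the conjecture of Musso and Pámpano.

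In the constrained problem the length is given and $\lambda$ is an unknown. The next theorem solves the problem in that form.

**Theorem 2.** *Let $0<p\le2/3$. Then $(\Theta,L)$ is a real-analytic diffeomorphism of $\mathcal U$ onto*
$$\mathcal R_p=\{(\Theta,L):\ 2\pi-\Theta<L<\Theta,\quad \Theta^2+L^2/q<4\pi^2\}.$$
*Hence $\int\kappa^pds$ has a closed non-circular length-constrained critical curve of type $(k,n)$ and length $2\pi\ell$ if and only if*
$$n-k<\ell<k\qquad\text{and}\qquad k^2+\frac{\ell^2}{1-p}<n^2 .$$
*This curve is unique up to congruence.*

The hypotheses cannot be dropped.

**Theorem 3.** *Let $2/3<p<1$ and*
$$\lambda>\lambda_p:=\frac23\left(\frac{3-3p}{3p-2}\right)^{1-p/2}.$$
*Then $\Theta(\cdot,\lambda)$ is not monotone. Moreover:*

1. *There is an embedded closed $(p,\lambda)$-elastica of type $(1,n)$ for every $n\ge2$ with $q(1+\kappa_0^2)(n^2-1)<1$. This always includes $n=2$.*
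2. *For every $k/n>1/2$ close enough to $1/2$, there are at least two non-congruent closed $(p,\lambda)$-elasticae of type $(k,n)$.*

Note that $\lambda_p\to0$ as $p\to1$. So each of the three properties (monotonicity, uniqueness in each type, absence of embedded non-circular curves) holds for all $\lambda$ if and only if $p\le2/3$. Each holds for all $p$ if and only if $\lambda\le0$. We do not give a full classification when both $p>2/3$ and $\lambda>0$.

**Method.** We write $(\Theta,-L)$ as the gradient of a function $F$ on $\mathcal U$. The Hessian of $F$ is controlled by two contour integrals, one of which is visibly positive. For $p\le2/3$ the other is positive by Jensen's inequality, so $F$ is strictly concave. This reduction to a pointwise inequality is in the spirit of the period criteria of Schaaf [7] and Chow and Wang [3]. For $p>2/3$ we instead move the contour to a path on which the integrand has positive real part. Apart from (1), the proofs use no result from the papers cited.

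## 2. The periods and a generating function

Put $\beta=q/p$, so that $p\le2/3$ means $\beta\ge1/2$. We use the variable $v=q\kappa^p>0$, and primes denote $d/dv$. With $c=pq^\beta$,
$$x=cv^{-\beta},\qquad z=v+\lambda,\qquad x'=-\frac{\beta x}{v}=-\frac1\kappa .$$
Equation (1) is Newton's equation for $x$ in the potential $\frac12(x^2+z^2)$. Its energy law is
$$\dot x^2=P(v),\qquad P(v):=\xi^2-(v+\lambda)^2-c^2v^{-2\beta}.$$

We have $P''<0$, and $P\to-\infty$ at both ends of $(0,\infty)$. The maximum of $P$ is at the point $v_0$ where $x=\kappa z$, and this condition is (2). The right side of (2) decreases from $+\infty$ to $-\infty$, so $\kappa_0$ is a decreasing bijection $\mathbb R\to(0,\infty)$.

Since $\xi_0=\min_v\sqrt{x^2+z^2}$, we get
$$\frac{d\xi_0}{d\lambda}=\frac{z(v_0)}{\xi_0}=\frac1{\sqrt{1+\kappa_0^2}}\in(0,1). \tag{3}$$
This derivative increases with $\lambda$, so $\mathcal U$ is convex.

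For $(\xi,\lambda)\in\mathcal U$, the function $P$ has exactly two positive zeros $v_1<v_2$, both simple, and $v(s)$ oscillates between them. This determines $\kappa$ up to a shift of $s$, and hence $\gamma$ up to congruence.

Because $x>0$, we have $|z|<\xi$. So $N$ is never parallel to $J$, and its longitude $\theta$ about $J$ satisfies
$$\dot\theta=\frac{(J/\xi)\cdot(N\times\dot N)}{1-z^2/\xi^2}=\frac{\xi\kappa x}{\xi^2-z^2}>0 .$$
The Frenet frames at $s+L$ and at $s$ differ by a fixed rotation. It fixes $J$, and its angle is $\Theta=\theta(L)-\theta(0)$. This gives the closing condition stated in the introduction.

**Lemma 4.** *A closed elastica of type $(k,n)$ is embedded if and only if $k=1$.*

*Proof.* Since $\gamma\cdot J=x>0$, we can project $\gamma$ centrally to the plane tangent to $\mathbb S^2$ at $J/\xi$. The tangent great circle $N^\perp$ projects to the tangent line of the image. The component of $N$ orthogonal to $J$ is normal to this line. So $\theta$ is the normal angle of the image, which therefore has nonvanishing curvature and turning number $n\Theta/2\pi=k$. Such a closed plane curve is simple if and only if $k=1$. ∎

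Let $\oint$ denote integration over a clockwise loop close to $[v_1,v_2]$ in the complex $v$-plane. We use the branch of $\sqrt P$ that is positive on the upper side of the cut $[v_1,v_2]$. If $f$ is holomorphic near $[v_1,v_2]$, then $\oint f\,dv/\sqrt P=2\int_{v_1}^{v_2}f\,dv/\sqrt P$. Hence
$$L=\oint\frac{\beta x\,dv}{v\sqrt P},\qquad \Theta=\oint\frac{\xi x\,dv}{(\xi^2-z^2)\sqrt P}. \tag{4}$$
The loop can be kept fixed under small changes of $(\xi,\lambda)$. So $L$ and $\Theta$ are real-analytic, and we may differentiate under the integral sign. Define
$$F(\xi,\lambda)=2\int_{v_1}^{v_2}\arctan\frac{\sqrt P}{x}\,dv=\oint\arctan\frac{\sqrt P}{x}\,dv .$$

**Lemma 5.**

(a) *$\nabla F=(F_\xi,F_\lambda)=(\Theta,-L)$.*

(b) *$F$ is $C^1$ on $\overline{\mathcal U}$ and vanishes on $\partial\mathcal U$. There $\nabla F=(\Theta_0,-L_0)$, where*
$$\frac{L_0}{\Theta_0}=\frac1{\sqrt{1+\kappa_0^2}},\qquad \Theta_0^2+\frac{L_0^2}{q}=4\pi^2 .$$

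(c) *On $\mathcal U$ we have $0<F\le\pi\min(\xi-\lambda,\,2\xi)$.*

(d) *For $j\in\{0,1\}$, $\ F(\xi+t,\lambda-jt)/t\to(1+j)\pi$ as $t\to\infty$.*

*Proof.* (a) Use $z$ as the variable of integration, and note that $x^2+P=\xi^2-z^2$. At fixed $z$, the $\xi$-derivative of the integrand is $\xi x/((\xi^2-z^2)\sqrt P)$, and its $\lambda$-derivative is $x'/\sqrt P$.

(b) Near a boundary point, use a fixed small circle about $v_0$ in (4). This shows that $\Theta$ and $L$ extend continuously. At the boundary, the residue theorem gives
$$\oint \frac{f\,dv}{\sqrt P}=\frac{2\pi f(v_0)}{\sqrt{-P''(v_0)/2}},\qquad -\frac{P''}2=1+x'^2+xx''=1+\frac{1+1/q}{\kappa^2}.$$
So $L_0=2\pi(1+\kappa_0^2+1/q)^{-1/2}$. At $v_0$ we have $\xi\kappa x/(\xi^2-z^2)=\xi\kappa/x=\sqrt{1+\kappa_0^2}$, so the limit of $\Theta$ is $L_0\sqrt{1+\kappa_0^2}=\Theta_0$. Finally, $F\le\pi(v_2-v_1)\to0$.

(c) We have $F\le\pi(v_2-v_1)$, and $\max(\lambda,-\xi)<z<\xi$ on $[v_1,v_2]$.

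(d) The upper bound follows from (c). For the lower bound substitute $z=t\zeta$. Each $\zeta\in(-j,1)$ eventually lies in the interval of integration, and there $x\to0$ and $P\to\infty$. So the arctangent tends to $\pi/2$, and Fatou's lemma applies. ∎

## 3. The Hessian of $F$

Define
$$\Lambda(f)=\oint f(v)\,\frac{\beta x\,dv}{v\,P^{3/2}},\qquad M(v)=\frac vq+\lambda,\qquad B(v)=\xi^2-zM .$$
Using $P'=-2(z+xx')$, $P+x^2=\xi^2-z^2$ and $1+1/\beta=1/q$, direct differentiation gives
$$\partial_\xi\frac{\xi x}{(\xi^2-z^2)\sqrt P}+\partial_v\frac{zx}{(\xi^2-z^2)\sqrt P}=\frac{zx'-x}{P^{3/2}}=-\frac{\beta x\,M}{vP^{3/2}}, \tag{5}$$
$$\partial_v\frac{x}{\sqrt P}=\frac{x'(\xi^2-z^2)+xz}{P^{3/2}}=-\frac{\beta x\,B}{vP^{3/2}}. \tag{6}$$
Differentiating (4) and using (5), we obtain
$$F_{\xi\xi}=\Theta_\xi=-\Lambda(M),\qquad F_{\xi\lambda}=-L_\xi=\xi\Lambda(1),\qquad F_{\lambda\lambda}=-L_\lambda=-\Lambda(z). \tag{7}$$

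Put $W=P/x^2$ and $\sqrt W=\sqrt P/x$. By (6) and integration by parts, for every $g$ that is holomorphic near the loop,
$$\Lambda(gB)=\oint\frac{g'\,dv}{\sqrt W}.\qquad\text{In particular,}\quad\Lambda(B)=0. \tag{8}$$
Equation (6) also gives
$$W'=2\beta c^{-2}v^{2\beta-1}B. \tag{9}$$

The quadratic $B$ has leading coefficient $-1/q$, and it equals $\xi^2>0$ at the zero of $M$. Hence it has real roots $v_-<v_+$, and
$$B=\frac1q(v_+-v)(v-v_-),\qquad M(v_-)<0<M(v_+).$$
Since $W'(v_1)>0>W'(v_2)$, equation (9) shows that $v_-<v_1<v_+<v_2$.

Apply (8) with $g=q/(v_+-v)$ and with $g=-q/(v-v_-)$:
$$X:=\Lambda(v-v_-)=q\oint\frac{dv}{(v-v_+)^2\sqrt W},\qquad Y:=\Lambda(v-v_+)=2q\int_{v_1}^{v_2}\frac{dv}{(v-v_-)^2\sqrt W}. \tag{10}$$
Thus $Y>0$ always. The sign of $X$ is not evident, because the pole $v_+$ lies on the cut.

**Lemma 6.** *If $X>0$, then the Hessian of $F$ is negative definite.*

*Proof.* Since $M$ is affine,
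$$-F_{\xi\xi}=\Lambda(M)=\frac{M(v_+)X-M(v_-)Y}{v_+-v_-}>0 .$$
For affine functions $f,g$, linearity gives
$$\Lambda(f)\Lambda(g)-\Lambda(fg)\Lambda(1)=f'g'\,\Delta,\qquad \Delta:=\Lambda(v)^2-\Lambda(v^2)\Lambda(1).$$
Taking $f=v-v_-$ and $g=v-v_+$ and using $\Lambda(B)=0$, we find $\Delta=XY$. The relation $\Lambda(B)=0$ also says that $\xi^2\Lambda(1)=\Lambda(zM)$. So by (7),
$$\det\operatorname{Hess}F=\Lambda(M)\Lambda(z)-\Lambda(zM)\Lambda(1)=\frac{XY}{q}>0 .\qquad∎$$

**Proposition 7.** *If $p\le2/3$, or if $v_-\ge0$, then $X>0$.*

*Proof.* By (9), $W'=-(v-v_+)h(v)$, where $h$ is a positive constant times $v^{2\beta-1}(v-v_-)$. On $[v_1,v_2]$ we have $h>0$, and under either hypothesis
$$(\log h)''=\frac{1-2\beta}{v^2}-\frac1{(v-v_-)^2}<0 .$$
Define
$$\bar h(v)=\int_0^1 2t\,h\big(v_++t(v-v_+)\big)\,dt,\qquad \sigma(v)=(v-v_+)\sqrt{\bar h(v)/2}.$$
The function $\sigma$ is holomorphic near $[v_1,v_2]$ and vanishes there only at $v_+$. Integrating $W'$ gives $W=W(v_+)-\sigma^2$. It follows that $\sigma'=h/\sqrt{2\bar h}$, and so
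$$\frac{\sigma'(v_+)\,\sigma'(v)}{\sigma(v)^2}=\frac{S(v)}{(v-v_+)^2},\qquad S(v):=\frac{h(v)\,h(v_+)^{1/2}}{\bar h(v)^{3/2}} .$$
On the other hand,
$$\left(\frac{\sqrt W}{\sigma}\right)'=-\frac{W(v_+)\,\sigma'}{\sigma^2\sqrt W}.$$
Hence $\oint S\,dv/((v-v_+)^2\sqrt W)=0$, and (10) becomes
$$X=q\oint\frac{1-S(v)}{(v-v_+)^2}\,\frac{dv}{\sqrt W}. \tag{11}$$

Let $v\in[v_1,v_2]$ with $v\ne v_+$. Apply Jensen's inequality for the probability measure $2t\,dt$, and then the strict concavity of $\log h$:
$$\log\bar h(v)>\int_0^12t\,\big[t\log h(v)+(1-t)\log h(v_+)\big]dt=\tfrac23\log h(v)+\tfrac13\log h(v_+).$$
This says that $S(v)<1$.

Since $S(v_+)=1$, the nonnegative analytic function $1-S$ vanishes at $v_+$ to at least second order. So $(1-S)/(v-v_+)^2$ is holomorphic near $[v_1,v_2]$. We may therefore collapse the loop in (11) onto the cut, and we get $X>0$. ∎

## 4. The case $p>2/3$

In this section $0<\beta<1/2$. Put $E=\xi^2-\lambda^2$, so that
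$$P=E-2\lambda v-v^2-c^2v^{-2\beta}.$$
Powers of $v$ are principal branches.

**Lemma 8.** *Let $\Gamma$ be a piecewise smooth path from $0$ to $\infty$ along which $|v|$ strictly increases, $\pi/2\le\arg v<\pi$, and $\arg v=\pi/2$ for large $|v|$. Suppose that $P\notin(-\infty,0]$ on $\Gamma$. Then, for every real affine function $f$,*
$$\Lambda(vf)=2\beta c\,\operatorname{Re}\int_\Gamma f(v)\,v^{-\beta}P^{-3/2}\,dv,$$
*with the principal branch of $P^{-3/2}$.*

*Proof.* Consider the region between $\Gamma$ and its complex conjugate that contains the positive axis. Let $D$ be its intersection with $\{\varepsilon<|v|<R\}$, where $\varepsilon$ is small and $R$ is large.

Follow $\arg P$ along the upper half of $\partial D$ from $R$ to $\varepsilon$, starting with the value $-\pi$.

- On the outer arc, $\arg P=2\arg v-\pi+o(1)$. So we reach $\Gamma$ with the principal value.
- Along $\Gamma$ we keep the principal value, by hypothesis.
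- On the inner arc, $P=-c^2v^{-2\beta}(1+o(1))$. For $v\in\Gamma$, the number $\pi-2\beta\arg v$ lies in a fixed compact subset of $(0,\pi)$. So $\arg P=\pi-2\beta\arg v+o(1)$ on this arc, and we end with the value $\pi$.

The increase is $2\pi$, so by symmetry it is $4\pi$ along all of $\partial D$. Hence $v_1$ and $v_2$ are the only zeros of $P$ in $D$, and the loop defining $\Lambda$ can be deformed to $\partial D$, run clockwise.

Our branch of $\sqrt P$ has argument $-\pi/2$ on $(v_2,\infty)$. So it is the principal branch on $\Gamma$, and it satisfies $\sqrt P(\bar v)=-\overline{\sqrt P(v)}$. The lower half of $\partial D$ therefore contributes the complex conjugate of the upper half. The arcs contribute $O(\varepsilon^{1+2\beta})$ and $O(R^{-1-\beta})$. Let $\varepsilon\to0$ and $R\to\infty$. ∎

**Proposition 9.** *If $p>2/3$ and $\lambda\le0$, then $\Theta_\xi<0$.*

*Proof.* If $v_-\ge0$, apply Proposition 7 and Lemma 6. So suppose $v_-<0$. Then $E=B(0)>0$. By (7) and (10),
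$$-\Theta_\xi=\Lambda(M)=\frac{M(v_+)}{v_+}\Lambda(v)-\frac{\lambda}{v_+}Y .$$
Since $M(v_+)>0$, $Y>0$ and $\lambda\le0$, it suffices to prove that $\Lambda(v)>0$.

Substitute $v=(c^2/E)^{1/(2\beta)}w$. Then $P=EQ$, where
$$Q(w)=1-w^{-2\beta}+bw-aw^2,\qquad a>0,\quad b\ge0 .$$
By Lemma 8, it is enough to find a path as in that lemma along which the form
$$\omega=w^{-\beta}Q^{-3/2}\,dw$$
has argument in $(-\pi/2,\pi/2)$. Put $\nu=1+2\beta\in(1,2)$. The path has two pieces.

*First piece.* Let
$$w=r(t)e^{it},\qquad r(t)^{2\beta}=\frac{\sin\nu t}{\sin t},$$
with $t$ decreasing from $\pi/\nu$, where $w=0$, to $\pi/2$. The identity $\sin\nu t=e^{-2i\beta t}\sin t+e^{it}\sin2\beta t$ gives
$$Q=\Big(\frac{\sin2\beta t}{\sin\nu t}+br\Big)e^{it}+ar^2e^{i(2t-\pi)} .$$
Both coefficients are positive. So $Q\neq0$ and
$$0\le2t-\pi<\arg Q<t<\pi. \tag{12}$$

Along this piece $dw/w=(\rho-i)\,|dt|$, where
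$$\rho=-\frac{d\log r}{dt}=\frac{\cot t-\nu\cot\nu t}{2\beta}.$$
Using $\tan(\nu t/2)=(1-\cos\nu t)/\sin\nu t$, we find
$$\rho-\tan\frac{\nu t}2=\frac{\sin2\beta t-2\beta\sin t}{2\beta\sin t\,\sin\nu t}>0 .$$
The inequality holds because sine is strictly concave on $[0,\pi]$ and $2\beta<1$. In particular $\rho>0$, so $|w|$ increases. Also $\psi=\arg(\rho-i)$ satisfies
$$\frac{\nu t}2-\frac\pi2<\psi<0. \tag{13}$$

Now $\arg\omega=\psi+(1-\beta)t-\frac32\arg Q$. By (12) and (13),
$$\arg\omega>\frac{\nu t}2-\frac\pi2+(1-\beta)t-\frac{3t}2=-\frac\pi2,$$
$$\arg\omega<(1-\beta)t-\frac32(2t-\pi)=\frac{3\pi}2-(2+\beta)t<\frac\pi2 .$$

*Second piece.* Continue along the ray $w=ir$ with $r^{2\beta}\ge r(\pi/2)^{2\beta}=\cos\pi\beta$. Here
$$Q=\big(1-r^{-2\beta}\cos\pi\beta+ar^2\big)+i\big(r^{-2\beta}\sin\pi\beta+br\big),$$
so $0<\arg Q<\pi/2$. Hence $\arg\omega=(1-\beta)\frac\pi2-\frac32\arg Q$ satisfies
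$$-\frac\pi2<-\frac\pi4-\frac{\beta\pi}2<\arg\omega<\frac\pi2 .$$

Therefore $\operatorname{Re}\int\omega>0$ along the whole path, and $\Lambda(v)>0$. ∎

**Proposition 10.** *If $p>2/3$ and $\lambda\in\mathbb R$ is fixed, then $\Theta_\xi<0$ for all large $\xi$.*

*Proof.* The relation $\Lambda(B)=0$ reads $qE\,\Lambda(1)=\Lambda\big(v^2+(1+q)\lambda v\big)$. Hence
$$-q\,\Theta_\xi=\Lambda(v+q\lambda)=\Lambda(vf),\qquad f=1+\frac\lambda E\big(v+(1+q)\lambda\big).$$
Put $v=\sqrt E\,w$, $\delta=\lambda/\sqrt E$ and $\tau=c^2E^{-1-\beta}$. Both $\delta$ and $\tau$ tend to $0$ as $\xi\to\infty$. We have $f=1+\delta w+(1+q)\delta^2$, and on the ray $w=ir$, $r>0$,
$$P/E=(1+r^2-2i\delta r)+\tau r^{-2\beta}e^{i\pi(1-\beta)} .$$

For small $\delta$, the first summand has argument in $[-\pi\beta/2,\pi\beta/2]$ for all $r$. The angle between the two summands is then at most $\pi-\pi\beta/2$. So on this ray
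$$P\notin(-\infty,0],\qquad |P/E|\ge(1+r^2)\sin(\pi\beta/2).$$
By Lemma 8, $-\Theta_\xi$ is a positive multiple of $\operatorname{Re}\int_0^{i\infty}f\,w^{-\beta}(P/E)^{-3/2}dw$. By dominated convergence, this tends to
$$\sin\frac{\pi\beta}2\int_0^\infty\frac{r^{-\beta}\,dr}{(1+r^2)^{3/2}}>0 .\qquad∎$$

## 5. Proofs of the theorems

We first note a consequence of Lemma 5(a) and (d). If $\Theta(\cdot,\lambda)=F_\xi(\cdot,\lambda)$ is decreasing for large $\xi$, then
$$\lim_{\xi\to\infty}\Theta(\xi,\lambda)=\lim_{\xi\to\infty}\frac{F(\xi,\lambda)}{\xi}=\pi. \tag{14}$$

### Proof of Theorem 1

For $p\le2/3$, Proposition 7 and Lemma 6 give $\Theta_\xi<0$. For $p>2/3$ and $\lambda\le0$, Proposition 9 gives the same. The limits of $\Theta$ at the two ends are $\Theta_0$, by Lemma 5(b), and $\pi$, by (14). This proves the first assertion, and with it existence and uniqueness.

Every type that occurs satisfies $1/2<k/n<1$, so $k\ne1$. By Lemma 4, the curve is not embedded. ∎

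### Proof of Theorem 2

By Proposition 7 and Lemma 6, $F$ has negative definite Hessian on the convex set $\mathcal U$. So $\nabla F=(\Theta,-L)$ is an injective real-analytic local diffeomorphism. It remains to find the image of $(\Theta,L)$.

*The image lies in $\mathcal R_p$.* Let $u\in\mathcal U$. By (3), the rays from $u$ in the directions $(1,1)$ and $(1,-1)$ stay in $\mathcal U$.

On the first ray $F$ is positive and strictly concave, so its derivative $\Theta-L$ is positive. On the second ray the derivative $\Theta+L$ strictly decreases, and its limit is $2\pi$ by Lemma 5(d). Hence $2\pi-\Theta<L<\Theta$ at $u$.

Since $0<L/\Theta<1$, Lemma 5(b) provides $u_0\in\partial\mathcal U$ and $\mu>0$ with $\nabla F(u)=\mu\nabla F(u_0)$. Strict concavity on the segment from $u_0$ to $u$ gives
$$\mu\,\nabla F(u_0)\cdot(u-u_0)<F(u)-F(u_0)<\nabla F(u_0)\cdot(u-u_0).$$
The middle term is positive, so $\mu<1$. Therefore $\Theta^2+L^2/q=4\pi^2\mu^2<4\pi^2$.

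*The image contains $\mathcal R_p$.* Let $(\Theta_*,L_*)\in\mathcal R_p$, and note that $L_*>2\pi-\Theta_*>0$. Consider
$$H=F-\Theta_*\xi+L_*\lambda\qquad\text{on }\overline{\mathcal U}.$$
The set $\overline{\mathcal U}$ lies in the cone $\{\xi\ge\max(\lambda,0)\}$. By Lemma 5(c),
$$H\le\pi\min(\xi-\lambda,2\xi)-\Theta_*\xi+L_*\lambda .$$
The cone is the union of the sector spanned by $(1,1),(1,-1)$ and the sector spanned by $(1,-1),(0,-1)$. The right side is linear on each sector. Its values at these three vectors are
$$L_*-\Theta_*,\qquad 2\pi-\Theta_*-L_*,\qquad -L_*,$$
and all are negative. So $H\to-\infty$ at infinity, and $H$ attains its maximum at some $u\in\overline{\mathcal U}$.

Suppose that $u\in\partial\mathcal U$. The derivatives of both $H$ and $F$ along $\partial\mathcal U$ vanish at $u$. So $(\Theta_*,L_*)=\mu(\Theta_0,L_0)$ for some $\mu>0$. The inequality $\Theta_*^2+L_*^2/q<4\pi^2$ forces $\mu<1$. Then $H_\xi(u)=(1-\mu)\Theta_0>0$, which contradicts maximality. Hence $u\in\mathcal U$, and $\nabla H(u)=0$ says that $(\Theta,L)(u)=(\Theta_*,L_*)$.

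Finally, a closed curve has type $(k,n)$ and length $2\pi\ell$ exactly when $(\Theta,L)=(2\pi k/n,\,2\pi\ell/n)$. A curve determines its multiplier $\lambda$ by (1), and hence its point of $\mathcal U$. This gives the classification. ∎

### Proof of Theorem 3

The inequality $\Theta_0<2\pi/n$ is equivalent to $q(1+\kappa_0^2)(n^2-1)<1$. For $n=2$ it reads $\kappa_0^2<(3p-2)/(3-3p)$, and by (2) this is equivalent to $\lambda>\lambda_p$.

So $\Theta\to\Theta_0<\pi$ as $\xi\downarrow\xi_0$. By Proposition 10 and (14), $\Theta$ decreases strictly to $\pi$ for large $\xi$. Fix $\xi_1$ with $\Theta(\xi_1,\lambda)>\pi$.

By continuity, $\Theta$ takes every value in $(\Theta_0,\pi]$. Together with Lemma 4, this proves part 1. It also takes every value in $(\pi,\Theta(\xi_1,\lambda))$ on both sides of $\xi_1$. Different values of $\xi$ give non-congruent curves. This proves part 2 and the failure of monotonicity. ∎

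**Remark (area constraint).** The polar curve $N$ of $\gamma$ has arc length $ds^*=\kappa\,ds$ and curvature $\kappa^*=1/\kappa$. Polarity is an involution on curves of positive curvature, and
$$\int(\kappa^p+\lambda)\,ds=\int\big((\kappa^*)^{1-p}+\lambda\kappa^*\big)\,ds^* .$$
By Gauss–Bonnet, the term $\lambda\kappa^*$ imposes a constraint on the enclosed area. So Theorem 1 also classifies the closed area-constrained critical curves of $\int\kappa^r\,ds$ with $\kappa>0$, for every $r\in[1/3,1)$ and every multiplier. The endpoint $r=1/3$ is the functional studied in [8].
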